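\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\zz{\mathbb{Z}_N}
\def\ee{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}

\begin{document}

\title{Arithmetic progressions in sumsets of dense subsets of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the length of the longest arithmetic progression guaranteed in $A+A$, where $A$ is any subset of relative density $\alpha$ in a random subset of $\zz$ of density $p$ near $N^{-1/2}$. It follows that Green's bound $\exp(c\sqrt{\log N})$ holds in the optimal range $p\gg N^{-1/2}(\log N)^{1/4}$. This improves a theorem of Hamel and {\L}aba, who obtained length $(\log N)^{o(1)}$ for $p\geq N^{-\theta}$, $\theta<1/140$.
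\end{abstract}

\section{Introduction}

This paper is concerned with how much of the structure of sumsets of dense sets survives when density is measured relative to a sparse random set. Questions of this kind go back to Kohayakawa, {\L}uczak and R\"odl \cite{KLR}, who treated Roth's theorem. For sumsets, the question was raised by Hamel and {\L}aba \cite{HL}.

Throughout, $N$ is a large prime and $W\subset\zz$ contains each residue independently with probability $p=p(N)$. Let $L(S)$ be the length of the longest arithmetic progression in $S$, and put
$$L_\alpha(W)=\min\{L(A+A):\ A\subset W,\ |A|\geq\alpha|W|\}.$$

\begin{theorem}\label{t-HL} \cite[Theorem 1.4]{HL}
Let $p> CN^{-\theta}$ with $0<\theta<1/140$, and let $C_1\log\log N/\sqrt{\log N}\leq\alpha\leq1/2$. With probability $1-o(1)$,
$$L_\alpha(W)\geq\Big\lfloor\exp\Big(\frac{\alpha^2\log\log N}{C_2\log\frac1\alpha\,(\log\log\log N+\log\frac1\alpha)}\Big)\Big\rfloor.$$
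\end{theorem}

Far more is known when $p=1$. Improving on Bourgain \cite{B90}, Green \cite{G02} found progressions of length $\exp(c\alpha\sqrt{\log N}-\log\log N)$. Croot, {\L}aba and Sisask \cite{CLS} replaced the factor $\alpha$ in the leading term by $(\alpha/\log^3(2/\alpha))^{1/2}$. In the other direction, Ruzsa \cite{R91} showed that for $\alpha<1/2$ the length can be as small as $\exp((\log N)^{2/3+\epsilon})$.

Hamel and {\L}aba also proved a random version of S\'ark\"ozy's theorem, and suggested $\theta=1/2$ as the natural limit for both results. For square differences this was confirmed by Nguyen \cite{Ng}, and configurations of bounded size are now covered by general theorems \cite{CG,Sch,BMS,ST}. We know of no improvement of Theorem \ref{t-HL}, where the configuration grows with $N$. The closest later work concerns the single sumset $W+W$, that is, $\alpha=1$. Kohayakawa and Miyazaki (see \cite{Mi,AP}) found a change of behaviour near $p=N^{-1/2}$, and Alon and Pham \cite{AP} showed that $L(W+W)$ has order $\log N$ at $p=N^{-1/2}$.

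Our main result is an asymptotic formula. We write
$$\lambda=p^2N,\qquad\tau=\frac{\alpha^2\lambda}{2},\qquad\kappa(\tau)=-\log(1-e^{-\tau}).$$

\begin{theorem}\label{t-main}
For every $\eta\in(0,1)$ there is a $c=c(\eta)>0$ with the following property. Assume that $p=p(N)$ and $\alpha=\alpha(N)\leq1-1/\log N$ obey
\begin{equation}\label{e-hyp}
\tau\geq N^{-c},\qquad\max(\tau,\log\log N)\leq c\sqrt{\alpha\log N}.
\end{equation}
Then with probability $1-o(1)$,
$$\Big(\frac32-\eta\Big)\frac{\log N}{\kappa(\tau)}\leq L_\alpha(W)\leq\Big(\frac32+\eta\Big)\frac{\log N}{\kappa(\tau)}.$$
\end{theorem}

For example, fix $\alpha\in(0,1)$. If $p=N^{-1/2-\epsilon}$ with $\epsilon$ small, then $L_\alpha(W)$ is about $3/(4\epsilon)$. If $\lambda\to\infty$ and $\lambda=o(\sqrt{\log N})$, then
$$L_\alpha(W)=\Big(\frac32+o(1)\Big)e^{\alpha^2p^2N/2}\log N.$$
The constant $3/2$ has a simple explanation. For a random $A\subset W$, we expect about $N^2e^{-k\kappa(\tau)}$ progressions of length $k$ in $A+A$. Once this number is well below $|A|\approx N^{1/2}$, we can destroy them all by deleting a few elements. The theorem says that no other choice of $A$ does appreciably better.

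The top of the range in (\ref{e-hyp}) yields a bound for all larger $p$.

\begin{corollary}\label{c-green}
There are absolute constants $C,c>0$ such that if
$$\alpha\geq\frac{C(\log\log N)^2}{\log N},\qquad p\geq\frac{(\log N)^{1/4}}{\alpha^{3/4}N^{1/2}},$$
then $L_\alpha(W)\geq\exp(c\sqrt{\alpha\log N})$ with probability $1-o(1)$.
\end{corollary}

This improves Theorem \ref{t-HL} in the length of the progression, in the range of $p$ and in the range of $\alpha$, and it loses nothing against the bounds quoted above for $p=1$. For fixed $\alpha<1$, Theorem \ref{t-main} shows that the condition on $p$ is optimal up to a constant factor.

Beyond this point the growth of $L_\alpha(W)$ slows down abruptly.

\begin{theorem}\label{t-niveau}
Fix $\alpha\in(0,1/2)$. Assume that $\sqrt{\log N}\leq\lambda\leq\exp((\log N)^{1/3})$, and let $H=2+\log(\lambda/\sqrt{\log N})$. With probability $1-o(1)$,
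$$L_\alpha(W)\leq\exp\big(C_\alpha\sqrt{H\log H\cdot\log N}\big).$$
\end{theorem}

Thus for $\alpha<1/2$ the formula of Theorem \ref{t-main} is false when $\lambda$ is a large multiple of $\sqrt{\log N}$, so the upper limit on $\tau$ in (\ref{e-hyp}) has the right order. Together with Corollary \ref{c-green}, we also get
$$L_\alpha(W)=\exp\big((\log N)^{1/2+o(1)}\big)\quad\hbox{for}\quad\alpha^{-3/2}\sqrt{\log N}\leq\lambda\leq\exp\big((\log N)^{o(1)}\big).$$

We do not determine the exponent for larger $p$. For $p\geq N^{-1/2+\epsilon}$, our last result shows that this is equivalent to the problem for dense sets, where the gap between $1/2$ and $2/3$ remains. Let $L^*_\alpha(n)$ be the minimum of $L(A+A)$ over sets of integers $A\subset\{1,\dots,n\}$ with $|A|\geq\alpha n$.

\begin{proposition}\label{p-dense}
Fix $0<\beta<\alpha\leq1/6$, and assume that $N'=\lfloor\sqrt\lambda/\log^2N\rfloor\to\infty$. With probability $1-o(1)$,
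$$L^*_\beta(N')\leq L_\alpha(W)\leq L^*_{6\alpha}(N).$$
\end{proposition}

Section \ref{s-prelim} contains the notation and the properties of $W$ that we need. In Section \ref{s-lower} we prove the lower bound in Theorem \ref{t-main} and Corollary \ref{c-green}, assuming two estimates which are established in Sections \ref{s-main} and \ref{s-mart}. The upper bound is proved in Section \ref{s-upper}. Theorem \ref{t-niveau} and Proposition \ref{p-dense} occupy the last two sections.

\section{Preliminaries}\label{s-prelim}

We identify sets with their characteristic functions. We write $e(y)=e^{2\pi iy}$ and $y_+=\max(y,0)$, and $\|y\|$ is the distance from $y$ to the nearest integer. For functions on $\zz$, let
$$\widehat f(\xi)=\sum_xf(x)e(-x\xi/N),\qquad f*g(x)=\sum_yf(y)g(x-y),$$
and $\|f\|_u=\max_\xi|\widehat f(\xi)|$. The inner product and the norm $\|\cdot\|_2$ refer to counting measure. By Plancherel's identity,
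\begin{equation}\label{e-conv}
\|f*g\|_2\leq\|f\|_u\|g\|_2.
\end{equation}
A $k$-term progression is a set $\{x+jr:0\leq j<k\}$ with $r\neq0$. When we count progressions, we count the pairs $(x,r)$. Implied constants are absolute unless a dependence is indicated.

Besides the usual concentration inequalities, we use three standard facts.

\smallskip
(a) {\em Size of Bohr sets} \cite[Lemma 4.20]{TV}. If $\xi_1,\dots,\xi_d\in\zz$ and $0<\rho<1$, then at least $\rho^dN$ elements $r\in\zz$ obey $\|r\xi_i/N\|\leq\rho$ for all $i$.

(b) {\em The contraction principle} \cite[Theorem 4.12]{LT}. If $\mathcal K\subset\rr^n$ is bounded and $\varepsilon_i$ are independent uniform signs, then
$$\ee\sup_{\psi\in\mathcal K}\Big|\sum_i\varepsilon_i(\psi_i)_+\Big|\leq2\,\ee\sup_{\psi\in\mathcal K}\Big|\sum_i\varepsilon_i\psi_i\Big|.$$

(c) {\em The van den Berg--Kesten inequality} \cite{BK}. For a random set whose elements are chosen independently, the probability that increasing events $E_1,\dots,E_n$ are witnessed by pairwise disjoint subsets is at most $\prod_i\pp(E_i)$.

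\smallskip
The function $\kappa$ obeys
\begin{equation}\label{e-kappa}
e^{-\tau}\leq\kappa(\tau)\leq\min\Big(\frac1{e^\tau-1},\ \log\Big(1+\frac1\tau\Big)\Big).
\end{equation}
Let $\phi(v)=e^v\kappa(v)=\sum_{n\geq0}e^{-nv}/(n+1)$. Then $\phi\geq1$ and $0\leq-\phi'(v)\leq1/v$, so that
\begin{equation}\label{e-phi}
\phi(w)\leq\phi(v)\leq\frac wv\,\phi(w)\qquad(0<v\leq w).
\end{equation}

Set $\Delta=\sqrt{pN}\log N$ and $R=40(\lambda+\log N)$. By Chebyshev's inequality, $\big||W|-pN\big|\leq\Delta$ with probability $1-o(1)$.

\begin{definition}
A set $V\subset\zz$ is {\em typical} if the following hold.

(T1) Every $A\subset V$ has a {\em model}, meaning a function $g:\zz\to[0,1]$ with $\|A-pg\|_u\leq\Delta$.

(T2) No progression of length at most $N^{1/20}$ contains five elements of $V$.

(T3) Every $z$ has at most $R$ representations $z=a+b$, and every $z\neq0$ has at most $R$ representations $z=a-b$, with $a,b\in V$.
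\end{definition}

Subsets of typical sets are typical.

\begin{lemma}\label{l-typical}
For any $p$, the set $W$ obeys (T1) with probability $1-o(1)$. If $p\leq N^{-0.49}$, then $W$ is typical with probability $1-o(1)$.
\end{lemma}

The construction of dense models by duality is due to Gowers \cite{Go} and to Reingold, Trevisan, Tulsiani and Vadhan \cite{RTTV}. Nenadov and Verlinde \cite{NV} combine it with a contraction inequality in a matrix setting. Property (T2) was used in \cite{AP}.

\begin{proof}
Let $\mathcal K$ be the convex hull of the functions $x\mapsto\cos(2\pi x\xi/N+\omega)$, where $\xi\in\zz$ and $\omega\in\rr$. For real $f$ we have $\|f\|_u=\max_{\psi\in\mathcal K}\langle f,\psi\rangle$. By the minimax theorem, every $A\subset W$ obeys
$$\min_{0\leq g\leq1}\|A-pg\|_u=\max_{\psi\in\mathcal K}\big(\langle A,\psi\rangle-\langle p,\psi_+\rangle\big)\leq X:=\max_{\psi\in\mathcal K}|\langle W-p,\psi_+\rangle|.$$
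Symmetrization, (b) and Hoeffding's inequality give
$$\ee X\leq2\,\ee\max_{\psi\in\mathcal K}\Big|\sum_{x\in W}\varepsilon_x\psi_+(x)\Big|\leq4\,\ee\|\varepsilon W\|_u\ll\ee\sqrt{|W|\log N}\leq\sqrt{pN\log N}.$$
Hence (T1) follows from Markov's inequality.

Property (T2) fails with probability at most $N^2(N^{1/20}p)^5\leq N^{-1/5}$. For (T3), fix $z$ and one of the two equations. Its solutions with $a\neq b$ form a graph with at most $N$ edges and maximum degree at most 2. If there are more than $R$ solutions in $W$, then $W$ spans $s=\lceil R/4\rceil$ disjoint edges. This has probability at most $\lambda^s/s!\leq(e/10)^s\leq N^{-10}$, and we sum over $z$.
\end{proof}

\section{The lower bound in Theorem \ref{t-main}}\label{s-lower}

The following conventions apply in Sections \ref{s-lower}--\ref{s-upper}. Let $\delta$ be a sufficiently small absolute multiple of $\eta$, let $c=\delta^3$, and let $N$ be large in terms of $\delta$. We write $X\lesssim Y$ if $X\leq N^{C\delta}Y$ for an absolute constant $C$. Put
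$$h=\delta^3\sqrt{\alpha\log N},\qquad\tau_*=\min(1,\tau),\qquad\ell=\frac{\log N}{\kappa(\tau)}.$$
By (\ref{e-hyp}) and (\ref{e-kappa}), we have $\max(\tau,\log\log N)\leq h$ and
$$\alpha\geq\frac{60}{\log N},\qquad N^{-\delta}\leq\tau_*\leq\lambda\leq\log^2N,\qquad\frac1{2\delta}\leq\ell\leq e^{2h}=N^{o(1)}.$$
In particular $\Delta\lesssim N^{1/4}$, $R\lesssim1$ and $\alpha pN=\sqrt{2\tau N}\geq N^{(1-\delta)/2}$.

For the lower bound, let
$$k=\lceil(3/2-\eta)\ell\rceil\leq(3/2-\eta/2)\ell,\qquad m=\lfloor\alpha(pN-\Delta)\rfloor\lesssim N^{1/2}.$$
Call a set $A\subset\zz$ {\em bad} if it is typical, $|A|=m$ and $L(A+A)<k$. If $W$ is typical, $|W|\geq pN-\Delta$ and $L_\alpha(W)<k$, then $W$ contains a bad set. It therefore suffices to prove that
\begin{equation}\label{e-goal}
p^m\cdot\#\{\hbox{bad sets}\}\leq2^{-m}.
\end{equation}

We first sort the bad sets by their Fourier coefficients. Let $s=\lfloor m/\log N\rfloor$. By random sampling and Hoeffding's inequality, every bad $A$ has elements $b_1,\dots,b_s$ such that
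$$\Big\|A-\frac ms\sum_{i=1}^s{\bf 1}_{\{b_i\}}\Big\|_u\ll m\sqrt{\frac{\log N}s}\ll\Delta.$$
Choosing one such sequence for each $A$ divides the bad sets into at most $N^s\leq e^m$ classes. Fix a class $\cB$, and let $g$ be a model of one of its members. Then
\begin{equation}\label{e-class}
\|A-pg\|_u\ll\Delta\quad\hbox{for all }A\in\cB.
\end{equation}

The next lemma shows that if $\cB$ is large, then most of some member of $\cB$ can be generated one element at a time, with many choices at every step. The counting is in the spirit of Kleitman and Winston \cite{KW} and of Littlestone's mistake bound \cite{Li}.

\begin{lemma}\label{l-game}
Let $\cD$ be a non-empty family of subsets of $\zz$ which is closed under taking subsets. Let $K\geq1$, and let $1\leq T\leq m$ be integers. Then one of the following holds.

(i) $\cD$ has at most $2^mK^{-(m-T)}N^m/m!$ members of size $m$.

(ii) There is a random sequence of distinct elements $a_1,\dots,a_T$ such that $\{a_1,\dots,a_T\}$ always lies in $\cD$, and each $a_t$, conditioned on $a_1,\dots,a_{t-1}$, is uniform on a set of size at least $N/K$.
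\end{lemma}

\begin{proof}
Let $\cD_0=\cD$. Let $\cD_{j+1}$ consist of those $A\in\cD$ for which at least $N/K$ elements $a\notin A$ obey $A\cup\{a\}\in\cD_j$. By induction, $\cD_{j+1}\subset\cD_j$ and each $\cD_j$ is closed under taking subsets. Also $\cD_{N+1}$ is empty. Define the {\em depth} of $A\in\cD$ to be the largest $j$ with $A\in\cD_j$. Adding an element cannot increase the depth, and by definition fewer than $N/K$ new elements leave it unchanged.

If the empty set has depth at least $T$, we choose $a_t$ uniformly among the new elements for which $\{a_1,\dots,a_t\}\in\cD_{T-t}$. This gives (ii).

Otherwise, list the elements of an $m$-element member of $\cD$ in any order and add them one by one. The depth drops fewer than $T$ times, so there are $m-T$ steps at which it does not change. There are at most $2^m$ choices for the positions of these steps, and then at most $N^T(N/K)^{m-T}$ sequences. This gives (i).
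\end{proof}

We apply the lemma to the family $\cD$ of all subsets of members of $\cB$, with
$$K=N^\delta,\qquad\epsilon=\frac{\log\log N}{\delta\log N},\qquad T=m-\lceil\epsilon m\rceil.$$
Note that $K^\epsilon=\log N$ and $m\geq\alpha pN/2$. If (i) holds for every class, then the left side of (\ref{e-goal}) is at most
$$\Big(\frac{2e^2pN}{m\log N}\Big)^m\leq\Big(\frac{30}{\alpha\log N}\Big)^m\leq2^{-m},$$
as required. We therefore assume that (ii) holds for $\cB$, and seek a contradiction. Let $A_t=\{a_1,\dots,a_t\}$. These sets are typical, and $L(A_T+A_T)<k$. Define
$$u=\frac{p^2}2\,g*g,\qquad v=u-\delta\tau_*,\qquad q(x)=1-e^{-v(x)},$$
and let $U=\{x:q(x)\geq N^{-2\delta}\}$. None of $u,v,q,U$ is random. For $Q\subset U$ we write $q(Q)=\prod_{x\in Q}q(x)$.

We need two estimates. The first provides many progressions on which $q$ is large. The second says that, apart from about $N^{1/2}$ points, $A_T+A_T$ behaves as if it contained each $x$ independently with probability at least $q(x)$.

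\begin{proposition}\label{p-main}
There is a family $\cP$ of at least $N^{2-\delta}$ progressions of length $k$ such that $P\subset U$ and $q(P)\geq N^{-3/2+\eta/4}$ for all $P\in\cP$.
\end{proposition}

\begin{proposition}\label{p-mart}
There are a set $Z\subset\zz$ and numbers $M(x)\in[0,1]$, $x\in U$, all depending on $a_1,\dots,a_T$, such that:

(i) $\ee|Z|\lesssim N^{1/2}$;

(ii) if $x\in U\setminus Z$ and $x\notin A_T+A_T$, then $M(x)\leq N^{-3\delta}$;

(iii) $M(Q):=\prod_{x\in Q}M(x)$ has expectation $(1+o(1))q(Q)$, uniformly over all $Q\subset U$ which can be covered by two $k$-term progressions.
\end{proposition}

Let $Y_P=M(P)/q(P)$ for $P\in\cP$, so that $\ee Y_P=1+o(1)$. Every $P$ has a point outside $A_T+A_T$. Hence, by Proposition \ref{p-mart}(ii),
\begin{equation}\label{e-split}
\sum_{P\in\cP}Y_P\leq N^{-3\delta}\sum_{P\in\cP}\sum_{x\in P}\frac{M(P\setminus\{x\})}{q(P)}+\sum_{x\in Z}\sum_{P\ni x}Y_P.
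\end{equation}
The first term on the right has expectation at most $2kN^{-\delta}|\cP|=o(|\cP|)$.

For the second term, we have $M(P)M(P')\leq M(P\cup P')$, and so $\ee Y_PY_{P'}\leq2/q(P\cap P')$. A given $P$ meets at most $k^2N$ progressions $P'$ in one point, and at most $k^4$ in two or more points. Since $q(P\cap P')\geq q(P)$, we get
\begin{align*}
\ee\sum_x\Big(\sum_{P\ni x}Y_P\Big)^2&=\sum_{P,P'}|P\cap P'|\,\ee Y_PY_{P'}\\
&\leq2|\cP|\big(k^2N^{1+2\delta}+k^5N^{3/2-\eta/4}\big)\lesssim|\cP|^2N^{-1/2-\eta/4}.
\end{align*}
By the Cauchy--Schwarz inequality and Proposition \ref{p-mart}(i), the second term in (\ref{e-split}) has expectation $\lesssim N^{-\eta/8}|\cP|$. This is $o(|\cP|)$ if $\delta/\eta$ is small enough. But the left side of (\ref{e-split}) has expectation $(1+o(1))|\cP|$. This contradiction proves the lower bound.

\begin{proof}[Proof of Corollary \ref{c-green}]
Let $c_0\leq1/10$ be admissible in Theorem \ref{t-main} for $\eta=1/2$, and let $C=2/c_0^2$. Define $p_1$ by
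$$\tau_1:=\frac{(\alpha/2)^2p_1^2N}2=c_0\sqrt{(\alpha/2)\log N}.$$
The assumption on $p$ gives $p_1\leq p$. Choose $A\subset W$ attaining $L_\alpha(W)$, and then form $W_1$ by keeping each element of $W$ independently with probability $p_1/p$. Since $\alpha p_1N\to\infty$, Chebyshev's inequality shows that $|A\cap W_1|\geq\frac\alpha2|W_1|$ with probability $1-o(1)$. In that case $L_\alpha(W)\geq L_{\alpha/2}(W_1)$. The pair $(p_1,\alpha/2)$ obeys (\ref{e-hyp}), so with probability $1-o(1)$ we have $L_{\alpha/2}(W_1)\geq(e^{\tau_1}-1)\log N\geq e^{\tau_1}$.
\end{proof}

\section{The main term estimate}\label{s-main}

In this section we prove Proposition \ref{p-main}. As in \cite{CLS}, we sample frequencies according to the size of the Fourier coefficients. We then use them to build a Riesz product, which steers the starting point of the progression towards large values of $u$.

\begin{lemma}\label{l-riesz}
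Let $f(x)=\sum_\xi c_\xi e(x\xi/N)$ be real-valued, with mean $\bar f$ and $0<\sum_\xi|c_\xi|\leq\beta$. Let $d\geq1$ be an integer. Then there is a random pair $(x,r)\in\zz^2$, taking each value with probability at most $(60kd/\delta)^dN^{-2}$, such that
$$\ee\,e^{-s(f(x+jr)-\bar f)}\leq1+\delta\qquad\hbox{for }0\leq j<k,\quad0\leq s\leq\frac d{3\beta}.$$
\end{lemma}

\begin{proof}
We may assume that $\beta=\sum|c_\xi|$. Let $\Gamma=(\xi_1,\dots,\xi_d)$ have independent coordinates, each equal to $\xi$ with probability $|c_\xi|/\beta$. Define
$$F_\Gamma(y)=\prod_{i=1}^d\big(2+\cos(2\pi y\xi_i/N+\arg c_{\xi_i})\big).$$
Then $1\leq F_\Gamma\leq3^d$, and the average of $F_\Gamma$ over $\Gamma$ is $F=(2+f/\beta)^d$. Let $\Sigma=\sum_yF(y)\geq N$.

Choose $(\Gamma,x)$ with probability $\pp(\Gamma)F_\Gamma(x)/\Sigma$. Then choose $r$ uniformly among the elements with $\|r\xi_i/N\|\leq\delta/(20kd)$ for all $i$. The bound on the probability of each pair follows from (a).

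For such $r$ and $0\leq j<k$, a shift by $jr$ changes each factor of $F_\Gamma$ by at most $\delta/(2d)$. The factors are at least 1, so $F_\Gamma(y-jr)\leq(1+\delta)F_\Gamma(y)$. Therefore
\begin{equation}\label{e-marg}
\pp(x+jr=y)\leq(1+\delta)F(y)/\Sigma.
\end{equation}
If $0\leq s\leq d/(3\beta)$, then both $(2+w/\beta)^de^{-sw}$ and $e^{sw}$ are non-decreasing for $w\in[-\beta,\beta]$. By Chebyshev's sum inequality and Jensen's inequality,
$$\Sigma\geq\Big(\sum_yF(y)e^{-sf(y)}\Big)\Big(\frac1N\sum_ye^{sf(y)}\Big)\geq\sum_yF(y)e^{-s(f(y)-\bar f)}.$$
Combining this with (\ref{e-marg}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-main}]
By (\ref{e-class}) at the frequency 0, we have $p\sum_xg(x)=\alpha pN+O(\Delta)$. Hence the mean of $u$ is $\bar u=\tau(1+O(N^{-1/5}))$. By Plancherel's identity, the coefficients of $u$ obey
$$\sum_\xi|c_\xi|=\frac{p^2}2\sum_xg(x)^2\leq\alpha\lambda=\frac{2\tau}\alpha.$$
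We apply Lemma \ref{l-riesz} to $u$, with $\beta=2\tau/\alpha$ and $d=\lceil18h/(\alpha\delta)\rceil$. Since $d\leq\log N\leq e^h$ and $k\leq2e^{2h}$,
$$d\log(60kd/\delta)\leq4dh\leq\frac{80h^2}{\alpha\delta}=80\delta^5\log N.$$
Thus each pair $(x,r)$ has probability at most $N^{-2+\delta/2}$. In particular, $\pp(r=0)=o(1)$.

The values $s=3h/(\delta\tau)$ and $s=1$ are both allowed. Using the first in Markov's inequality, we see that
\begin{equation}\label{e-pt}
u(x+jr)\geq\bar u-\delta\tau\quad\hbox{for all }0\leq j<k,
\end{equation}
except with probability at most $2ke^{-3h}=o(1)$. Using the second, we see that with probability at least $\delta/2$,
\begin{equation}\label{e-av}
\sum_{j=0}^{k-1}e^{-u(x+jr)}\leq(1+2\delta)ke^{-\bar u}.
\end{equation}
Let $\cP$ consist of the progressions which obey (\ref{e-pt}) and (\ref{e-av}). Then $|\cP|\geq(\delta/3)N^{2-\delta/2}\geq N^{2-\delta}$.

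If $y\in P\in\cP$, then $v(y)\geq(1-3\delta)\tau$. It follows that $q(y)\geq\tau_*/4$, so $P\subset U$. Finally, by (\ref{e-phi}) and (\ref{e-av}),
$$-\log q(P)=\sum_{y\in P}e^{-v(y)}\phi(v(y))\leq(1+O(\delta))k\kappa(\tau)\leq\Big(\frac32-\frac\eta4\Big)\log N.\qedhere$$
\end{proof}

\section{The martingale argument}\label{s-mart}

We now prove Proposition \ref{p-mart}. Let $\pi_t$ be the distribution of $a_t$ conditioned on $a_1,\dots,a_{t-1}$, so that $\pi_t\leq K/N$ and $\|\pi_t\|_2\leq\sqrt{K/N}$. Let $I_t(x)$ be the indicator of the event $x\in a_t+A_{t-1}$. Its conditional expectation is
$$\rho_t(x)=\pi_t*A_{t-1}(x)\leq Km/N\lesssim N^{-1/2}.$$
Define
$$\Lambda=\sum_{t=1}^T\rho_t,\qquad Z=\{x:\ \Lambda(x)<v(x)\}.$$
Let $\sigma=N^{-3\delta}$. For $x\in U$, put $M_0(x)=q(x)$. If $M_{t-1}(x)\leq\sigma$, put $M_t(x)=M_{t-1}(x)$. Otherwise, define $M_t(x)$ by
\begin{equation}\label{e-rec}
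1-M_t(x)=(1-M_{t-1}(x))\,\frac{1-I_t(x)}{1-\rho_t(x)}.
\end{equation}
One step decreases $M_t(x)$ by at most $2\rho_t(x)<\sigma$, so $0<M_t(x)\leq1$ for all $t$. We set $M(x)=M_T(x)$.

\medskip
{\it Proof of (i).} Let $\Pi_t=\pi_1+\dots+\pi_t$ and $\Pi=\Pi_T$. For each $\xi$, the sequence $\widehat{A_t}(\xi)-\widehat{\Pi_t}(\xi)$ is a martingale with increments bounded by 2. Since $\Delta^2\geq m\log^2N$, Azuma's inequality shows that with probability at least $1-1/N$,
\begin{equation}\label{e-azuma}
\|A_t-\Pi_t\|_u\leq\Delta\quad\hbox{for all }t\leq T.
\end{equation}
It suffices to prove that $|Z|\lesssim N^{1/2}$ whenever (\ref{e-azuma}) holds. We have
$$\Lambda-\frac12\Pi*\Pi=\sum_t\pi_t*(A_{t-1}-\Pi_{t-1})-\frac12\sum_t\pi_t*\pi_t,$$
and so (\ref{e-conv}) gives
\begin{equation}\label{e-l1}
\Big\|\Lambda-\frac12\Pi*\Pi\Big\|_2\leq m(\Delta+1)\sqrt{K/N}\lesssim N^{1/4}.
\end{equation}

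Choose $A^*\in\cB$ containing $A_T$. Let $g'$ be a model of $A^*\setminus A_T$, and let $G=p(g-g')$. By (\ref{e-class}) and (\ref{e-azuma}), $\|\Pi-G\|_u\ll\Delta$. Using (\ref{e-conv}) again,
\begin{equation}\label{e-l2}
\|\Pi*\Pi-G*G\|_2\ll\Delta\|\Pi+G\|_2\leq\Delta\big(m\sqrt{K/N}+p\sqrt N\big)\lesssim N^{1/4}.
\end{equation}
Since $0\leq g\leq1$ and $g'\geq0$, we have at every point
$$u-\frac12G*G\leq p^2g*g'\leq p(\lceil\epsilon m\rceil+\Delta)\leq\frac{4\epsilon\tau}\alpha\leq\frac{4\tau_*h^2}{\delta\alpha\log N}=4\delta^5\tau_*.$$
Here we used $\log\log N\leq h$ and $\tau\leq\tau_*h$. It follows that $\frac12G*G-\Lambda\geq\delta\tau_*/2$ on $Z$. Now (\ref{e-l1}) and (\ref{e-l2}) give $|Z|\lesssim N^{1/2}$.

\medskip
{\it Proof of (ii).} Suppose that $x\in U$, $x\notin A_T+A_T$ and $M(x)>\sigma$. Then (\ref{e-rec}) was used at every step, always with $I_t(x)=0$. Hence
$$1>1-M(x)=e^{-v(x)}\prod_t(1-\rho_t(x))^{-1}\geq e^{\Lambda(x)-v(x)},$$
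so that $x\in Z$.

\medskip
{\it Proof of (iii).} Fix $t$ and condition on $a_1,\dots,a_{t-1}$. By (\ref{e-rec}), we can write
$$M_t(x)=M_{t-1}(x)(1+X_x),\qquad X_x=w(x)(I_t(x)-\rho_t(x)),$$
where $w(x)\in[0,2/\sigma]$ does not depend on $a_t$. Each $X_x$ has mean zero. Let
$$E=\prod_{x\in Q}(1+X_x)-1-\sum_{x\in Q}X_x,\qquad\zeta=\sum_{x\in Q}w(x)\rho_t(x)\lesssim N^{-1/2},$$
and let $J$ be the number of $x\in Q$ with $I_t(x)=1$. Since $J=|A_{t-1}\cap(Q-a_t)|$, property (T2) gives $J\leq8$. There are three cases.
\begin{itemize}
\item If $J=0$, then $|E|\ll\zeta^2$.
\item If $J=1$, then $|E|\ll\zeta/\sigma$. This has probability at most $\sum_{x\in Q}\rho_t(x)\lesssim N^{-1/2}$.
\item If $J\geq2$, then $|E|\ll\sigma^{-8}$. For distinct $x,y$, property (T3) shows that at most $R$ values of $a_t$ give $I_t(x)=I_t(y)=1$. So this case has probability at most $4k^2RK/N\lesssim N^{-1}$.
\end{itemize}
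Thus the conditional expectation of $|E|$ is $\lesssim N^{-1}$, and
$$\ee\Big(\prod_{x\in Q}M_t(x)\,\Big|\,a_1,\dots,a_{t-1}\Big)=\big(1+O(N^{-1+O(\delta)})\big)\prod_{x\in Q}M_{t-1}(x).$$
Iterating this over the $T\lesssim N^{1/2}$ steps proves (iii). \qed

\section{The upper bound in Theorem \ref{t-main}}\label{s-upper}

The following lemma will also be used in the next section. Its parameters are not subject to (\ref{e-hyp}).

\begin{lemma}\label{l-bk}
Let $V\subset\zz$ contain each element independently, with probabilities at most $p\leq N^{-0.49}$. Let $E_x$ be the event that $x$ is a sum of two distinct elements of $V$. Assume that $Q$ lies in a progression of length $k\leq N^{1/100}$, and that $\pp(E_x)\leq q$ for all $x\in Q$, where $N^{-1/100}\leq q\leq1$. Then
$$\pp\big(Q\subset V+V\hbox{ and $V$ obeys (T2)}\big)\leq2q^{|Q|}.$$
\end{lemma}

\begin{proof}
Join $a,b\in V$ by an edge if $a+b\in Q$, allowing loops. A {\em cluster} is a loop or a path on three distinct vertices. The probability that there is a cluster is at most $kp+Nk^2p^3\leq2N^{-0.45}$.

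Suppose that the event in the lemma occurs, and take a maximal family of vertex-disjoint clusters, say $s$ of them. By (T2), each vertex lies on at most four edges. Hence the edges meeting these clusters represent a set $Q'\subset Q$ of at most $12s$ sums. By maximality, the other edges are pairwise disjoint and are not loops. Thus the $s$ clusters and the events $E_x$, $x\in Q\setminus Q'$, have disjoint witnesses. By (c), the probability is at most
$$\sum_{s\geq0}(2N^{-0.45})^s(k+1)^{12s}q^{|Q|-12s}\leq2q^{|Q|}.\qedhere$$
\end{proof}

Form $V$ by keeping each element of $W$ independently with probability $\alpha'=\alpha(1+1/\log N)\leq1$. With $\tau'=\tau(1+3/\log N)$, we have
$$\pp(E_x)=1-(1-(\alpha'p)^2)^{(N-1)/2}\leq q:=1-e^{-\tau'}.$$
Since $\tau'-\tau=o(1)$, (\ref{e-phi}) gives $\kappa(\tau')=(1-o(1))\kappa(\tau)$. Now let $k=\lfloor(3/2+\eta)\ell\rfloor+1$, so that $q^k\leq N^{-3/2-\eta+o(1)}$. By Lemmas \ref{l-typical} and \ref{l-bk} and Markov's inequality, with probability $1-o(1)$ the set $V$ is typical and $V+V$ contains at most $N^{1/2-\eta/2}$ progressions of length $k$. Also, with probability $1-o(1)$,
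$$|V|-\alpha|W|\geq\frac{\alpha pN}{\log N}-2\Delta\geq N^{1/2-\delta}.$$

Choose a point $x$ in each of these progressions, and delete all $a\in V$ with $x-a\in V$. By (T3), we delete at most $RN^{1/2-\eta/2}<N^{1/2-\delta}$ elements. The remaining set $A$ has $|A|\geq\alpha|W|$ and $L(A+A)\leq k-1$. This completes the proof of Theorem \ref{t-main}.

\section{Proof of Theorem \ref{t-niveau}}\label{s-niveau}

We use Ruzsa's niveau sets \cite{R91}. In \cite{R91} every long progression has to leave $B+B$. We only need it to meet the set where $B*B$ is small, and this happens much sooner.

\begin{lemma}\label{l-niveau}
Fix $\alpha_1\in(0,1/2)$, and let $2\leq H\leq2(\log N)^{1/3}$. For large $N$ there are sets $B,S\subset\zz$ and an integer $k_1$, with $\log k_1\ll_{\alpha_1}\sqrt{H\log H\cdot\log N}$, such that $|B|\geq\alpha_1N$, $B*B\leq e^{-H}N$ on $S$, and every $k_1$-term progression meets $S$.
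\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$ so that a centred Gaussian of variance $1/2$ exceeds $\gamma$ with probability $\alpha_2>\alpha_1$. Put
$$n=\Big\lceil\frac{4H}{\gamma^2}\Big\rceil,\qquad d=\Big\lceil2\sqrt{\frac{n\log N}{\log n}}\,\Big\rceil,\qquad D=(2n+3)^d,\qquad k_1=2nD^3.$$
Then $k_1$ obeys the stated bound, $6^d\leq D=N^{o(1)}$, and $D^{d/n}\geq N^4$. Let $\xi_1,\dots,\xi_d$ be independent and uniform in $\zz$. Define $F(y)=\sum_i\cos(2\pi\xi_iy/N)$ and
$$B=\{y:F(y)\geq\gamma\sqrt d\},\qquad S=\{x:d+F(x)\leq4d/n\}.$$

We need three properties of the $\xi_i$. First, the central limit theorem gives $\ee|B|=(\alpha_2+o(1))N$. Hence $|B|\geq\alpha_1N$ with probability at least $\alpha_2-\alpha_1-o(1)$.

Second, with probability at least $1-3^d/N$, no non-trivial combination of the $\xi_i$ with coefficients $0,\pm1$ vanishes.

Third, call an index $i$ {\em resonant} for $r\neq0$ if
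$$\|r(\nu_1\xi_1+\dots+\nu_i\xi_i)/N\|\leq D^{-2}$$
for some integers $\nu_1,\dots,\nu_i$ of absolute value at most $n+1$, with $\nu_i\neq0$. Conditioned on $\xi_1,\dots,\xi_{i-1}$, this has probability at most $D(2D^{-2}+1/N)\leq3/D$. So the probability that $r$ has at least $d/n$ resonant indices is at most $2^d(3/D)^{d/n}\leq N^{-3}$. With probability $1-o(1)$, every $r\neq0$ therefore has fewer than $d/n$ resonant indices. We fix $\xi_1,\dots,\xi_d$ with all three properties.

Let $x\in S$ and $z_i=1+e(-\xi_ix/N)$. Then $\sum|z_i|^2\leq8d/n$ and
$$F(y)+F(x-y)=\sum_i\mathrm{Re}\big(z_ie(\xi_iy/N)\big).$$
We use the inequality $e^{aw}\leq\cosh a+w\sinh a$, valid for $|w|\leq1$, and expand the product, as in the proof of Rudin's inequality. By the second property,
$$\frac1N\sum_ye^{s(F(y)+F(x-y))}\leq\prod_i\cosh(s|z_i|)\leq e^{4s^2d/n}.$$
If $y,x-y\in B$, then $F(y)+F(x-y)\geq2\gamma\sqrt d$. Taking $s=\gamma n/(4\sqrt d)$ gives $B*B(x)\leq e^{-\gamma^2n/4}N\leq e^{-H}N$.

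Finally, let $x\in\zz$ and $r\neq0$, and let $J$ be the set of indices which are not resonant for $r$. Consider the trigonometric polynomial
$$\Theta\big((y_i)_{i\in J}\big)=\Big(\frac{2|J|}n-\sum_{i\in J}(1+\cos2\pi y_i)\Big)\prod_{i\in J}\sin^{2n}\pi y_i.$$
It has degree at most $n+1$ in each variable, and the absolute values of its coefficients sum to at most $3|J|$. We have
$$I:=\int_0^1\sin^{2n}\pi y\,dy=4^{-n}\binom{2n}n\geq\frac1{2n+1},$$
and $\int_0^1(1+\cos2\pi y)\sin^{2n}\pi y\,dy=I/(n+1)$. Hence the constant term of $\Theta$ is at least $|J|/(nD)$.

Substitute $y_i=\xi_i(x+jr)/N$ and average over $0\leq j<k_1$. Since no index in $J$ is resonant, each non-constant exponential has average at most $D^2/(2k_1)$ in absolute value. The average of $\Theta$ is thus at least $|J|/(4nD)>0$. So for some $j$ we have $\sum_{i\in J}(1+\cos2\pi y_i)\leq2d/n$. The resonant indices contribute at most $2d/n$ more to $d+F(x+jr)$, and therefore $x+jr\in S$.
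\end{proof}

To prove the theorem, fix $\alpha_1\in(\alpha,1/2)$, apply the lemma, and let $V=W\cap B$. With probability $1-o(1)$, $V$ is typical and $|V|\geq\alpha|W|$. For $x\in S$,
$$\pp(E_x)\leq1-(1-p^2)^{e^{-H}N/2}\leq1-\exp(-\lambda e^{-H})\leq q:=1-e^{-\sqrt{\log N}}.$$
Let $k_2=\lceil3e^{\sqrt{\log N}}\log N\rceil$. A progression of length $k_1k_2=N^{o(1)}$ contains at least $k_2$ points of $S$, and $q^{k_2}\leq N^{-3}$. Applying Lemma \ref{l-bk} to these points and summing over all progressions, we find that $L(V+V)<k_1k_2$ with probability $1-o(1)$. This is the required bound.

\section{Proof of Proposition \ref{p-dense}}\label{s-dense}

For the lower bound, assume that $W$ obeys (T1) and $|W|=(1+o(1))pN$. Let $A\subset W$ with $|A|\geq\alpha|W|$, and let $g$ be a model of $A$. The mean of $g$ is at least $\alpha-o(1)$. By (\ref{e-conv}),
$$\|A*A-p^2g*g\|_2\leq\Delta\|A+pg\|_2\leq3pN\log N.$$
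Let $S=\zz\setminus(A+A)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e-few}
\sum_{z\in S}g*g(z)\leq\frac{3N^2\log N}{\sqrt\lambda}=o(N^2/N').
\end{equation}

We now average over progressions, following Varnavides \cite{V59}. Choose $x\in\zz$ and $r\neq0$ uniformly, and put each $i\in\{1,\dots,N'\}$ in a set $C$ independently with probability $g(x+ir)$. Then $\ee|C|\geq(\alpha-o(1))N'$. For $i\neq j$, the pair $(x+ir,x+jr)$ is uniform among pairs of distinct residues. By (\ref{e-few}), the expected number of pairs $i\neq j$ in $C$ with $2x+(i+j)r\in S$ is $o(N')$. Deleting one element from each such pair, we obtain $x$, $r$ and a set $C$ of size at least $(\alpha-o(1))N'$ such that
$$2x+(i+j)r\in A+A\quad\hbox{for all distinct }i,j\in C.$$
Let $C'$ consist of the elements of $C$ which are midpoints of two distinct elements of $C$. The set $C\setminus C'$ has no 3-term progression, so it has size $o(N')$ by Roth's theorem \cite{Roth}. Hence $|C'|\geq\beta N'$. Every element of $C'+C'$ is a sum of two distinct elements of $C$, and $2N'<N$. It follows that $L(A+A)\geq L(C'+C')\geq L^*_\beta(N')$.

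For the upper bound, let $C\subset\{1,\dots,N\}$ attain $L^*_{6\alpha}(N)$. Some interval of $\lceil N/5\rceil$ integers contains a subset $B$ of $C$ with $|B|\geq6\alpha N/5$. The set $B+B$ lies in an interval of length less than $N/2$, so every progression modulo $N$ in $B+B$ is a progression of integers. With probability $1-o(1)$ we have $|W\cap B|\geq\alpha|W|$, and then $L_\alpha(W)\leq L(C+C)=L^*_{6\alpha}(N)$.

\begin{thebibliography}{99}

\bibitem{AP} N. Alon, H. T. Pham, {\it Random Cayley graphs and random sumsets}, arXiv:2509.02561.

\bibitem{BMS} J. Balogh, R. Morris, W. Samotij, {\it Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{BK} J. van den Berg, H. Kesten, {\it Inequalities with applications to percolation and reliability}, J. Appl. Probab. 22 (1985), 556--569.

\bibitem{B90} J. Bourgain, {\it On arithmetic progressions in sums of sets of integers}, in: A tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 105--109.

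\bibitem{CG} D. Conlon, W. T. Gowers, {\it Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

\bibitem{CLS} E. Croot, I. {\L}aba, O. Sisask, {\it Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. 22 (2013), 351--365.

\bibitem{Go} W. T. Gowers, {\it Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. London Math. Soc. 42 (2010), 573--606.

\bibitem{G02} B. Green, {\it Arithmetic progressions in sumsets}, Geom. Funct. Anal. 12 (2002), 584--597.

\bibitem{HL} M. Hamel, I. {\L}aba, {\it Arithmetic structures in random sets}, Integers 8 (2008), A4; arXiv:math/0703749.

\bibitem{KW} D. Kleitman, K. Winston, {\it On the number of graphs without 4-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{KLR} Y. Kohayakawa, T. {\L}uczak, V. R\"odl, {\it Arithmetic progressions of length three in subsets of a random set}, Acta Arith. 75 (1996), 133--163.

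\bibitem{LT} M. Ledoux, M. Talagrand, {\it Probability in Banach spaces}, Springer, 1991.

\bibitem{Li} N. Littlestone, {\it Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm}, Machine Learning 2 (1988), 285--318.

\bibitem{Mi} R. K. Miyazaki, {\it Arithmetic progressions in sumsets of random sets}, Master's dissertation, University of S\~ao Paulo, 2023.

\bibitem{NV} R. Nenadov, L. Verlinde, {\it Positive semidefiniteness of random submatrices}, arXiv:2611.25662.

\bibitem{Ng} H. Nguyen, {\it On two-point configurations in a random set}, arXiv:0811.1312.

\bibitem{RTTV} O. Reingold, L. Trevisan, M. Tulsiani, S. Vadhan, {\it Dense subsets of pseudorandom sets}, Proc. 49th IEEE FOCS (2008), 76--85.

\bibitem{Roth} K. F. Roth, {\it On certain sets of integers}, J. London Math. Soc. 28 (1953), 104--109.

\bibitem{R91} I. Z. Ruzsa, {\it Arithmetic progressions in sumsets}, Acta Arith. 60 (1991), 191--202.

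\bibitem{ST} D. Saxton, A. Thomason, {\it Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Sch} M. Schacht, {\it Extremal results for random discrete structures}, Ann. of Math. 184 (2016), 333--365.

\bibitem{TV} T. Tao, V. Vu, {\it Additive combinatorics}, Cambridge Univ. Press, 2006.

\bibitem{V59} P. Varnavides, {\it On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\end{thebibliography}

\end{document}
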